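\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}

\newcommand{\cc}{\mathbb C}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\hh}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}

\title{Sample Optimality of All 2-Designs in Quantum Tomography\\ and a Matrix Bernstein Inequality without Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every complex projective 2-design is a sample-optimal single-copy measurement for quantum state tomography, at every rank. Projected least squares recovers a state of rank $k$ in dimension $d$ to accuracy $\epsilon$ in nuclear norm from $O(dk^2/\epsilon^2)$ copies. This removes the factor $\log d$ from the bound of Gu\c{t}\u{a}, Kahn, Kueng and Tropp and matches the known lower bound. The result covers mutually unbiased bases and symmetric informationally complete measurements, whose outcomes are too heavy-tailed for the existing logarithm-free methods. The main tool is a dimension-free inequality for sums of independent positive semi-definite matrices, in which the logarithm of the matrix Bernstein inequality is replaced by an additive fourth moment term. We also obtain adaptive confidence sets and a stopping rule of optimal order.
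\end{abstract}

\section{Introduction}

Let $\theta$ be an unknown quantum state on $\cc^d$, that is, a positive semi-definite matrix of unit trace. Suppose that $n$ copies of it are measured one at a time with rank-one measurements fixed in advance. The data are independent unit vectors $\phi_1,\dots,\phi_n$ with laws
\begin{equation}\label{model}
\pp_\theta(\phi_i\in B)=d\int_B\langle\phi,\theta\phi\rangle\,\nu_i(\mathrm d\phi),\qquad i=1,\dots,n,
\end{equation}
where the probability measure $\nu_i$ describes the $i$-th measurement. If $\theta$ has rank at most $k$, then for small $\epsilon$ any such scheme needs
\begin{equation}\label{lower}
n\gtrsim dk^2/\epsilon^2
\end{equation}
copies to recover $\theta$ within $\epsilon$ in nuclear norm with constant probability \cite{LN22}; see also \cite{HHJWY17,NZ26}. This order is attained by Haar random measurements \cite{KRT17,HHJWY17,GKKT20}, which are expensive to implement. The standard structured substitutes are the \emph{2-designs}, which reproduce only the second moments of the Haar measure. They include complete sets of mutually unbiased bases (MUBs) \cite{WF89,KR05} and symmetric informationally complete measurements (SICs) \cite{RBSC04}. These use, respectively, the smallest number $d+1$ of bases and the smallest number $d^2$ of outcomes that can determine all states.

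For a general 2-design, Gu\c{t}\u{a}, Kahn, Kueng and Tropp \cite{GKKT20} showed that projected least squares succeeds with $O(dk^2\epsilon^{-2}\log d)$ copies. They noted that the dimensional factor responsible for the logarithm may be extraneous, and removed it for the Haar measurement. Cho and Kim \cite{CK25} met the same logarithm for shallow Clifford circuits. Zhao \cite{Z26} recently removed it for those circuits and for global Clifford measurements, by bounding eighth moments of overlaps and applying a covariance estimate from \cite{AZ26}. For MUBs, SICs and general 2-designs, the only logarithm-free bound we know of is $O(d^3/\epsilon^2)$, which ignores the rank. The difficulty is already visible for MUBs. If $\theta=uu^*$ and $u$ belongs to one of the bases, then a randomly chosen basis returns $\phi=u$ with probability $1/(d+1)$, so that
\begin{equation}\label{heavy}
\ee_\theta|\sqrt d\,\langle u,\phi\rangle|^p\ge \frac{d^{p/2}}{d+1}.
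\end{equation}
No marginal moment of order $p>2$ is bounded uniformly in $d$. This rules out the logarithm-free covariance estimates of \cite{SV13,T18,AZ26}. It also rules out a union bound over median-of-means estimates of the numbers $\langle u,\theta u\rangle$, because the variance per copy can be of order $d$.

In this paper we show that the logarithm can be removed for every 2-design, with no change to the estimator. In particular, $O(k^2/\epsilon^2)$ repetitions of each of $d+1$ mutually unbiased bases suffice, whatever the dimension. More generally, two conditions on the second moments of a measurement make it sample-optimal. The reason is that, although \eqref{heavy} fails to be bounded in some directions, two \emph{independent} outcomes always satisfy $\ee_\theta|\langle\phi,\phi'\rangle|^4\lesssim d^{-2}$. We prove a general matrix concentration inequality which shows that this averaged bound is enough. Its proof is elementary and uses a positive definite martingale that plays the part of a resolvent. We then derive confidence sets and a stopping rule that need no knowledge of the rank. The relation to other matrix concentration results is discussed in Subsection \ref{concl}.

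\section{The framework of single-copy tomography}

\subsection{Notation}

Let $d\ge2$. We write $\hh_d$ for the real Hilbert space of Hermitian $d\times d$ matrices, with inner product $\langle A,B\rangle=\tr(AB)$, and $\preceq$ for the positive semi-definite order. The operator, Frobenius and nuclear norms are $\|\cdot\|_{op}$, $\|\cdot\|_F$ and $\|\cdot\|_{S_1}$. Eigenvalues $\lambda_1(A)\ge\dots\ge\lambda_d(A)$ are in decreasing order, and $A_+$ is the positive part of $A$. The set of states is $\Theta=\{v\in\hh_d:v\succeq0,\ \tr v=1\}$. For $v\in\Theta$ and $k\in\mathbb N$ the spectral tail is
\[
\tau_k(v)=\sum_{j>k}\lambda_j(v),
\]
which vanishes exactly when $v$ has rank at most $k$. The symbol $\lesssim$ hides a universal constant. We have not tried to optimise constants.

\subsection{Measurement designs}

A rank-one measurement is a probability measure $\nu$ on the unit sphere of $\cc^d$ with $\int\phi\phi^*\,\nu(\mathrm d\phi)=I/d$. For example, measuring in an orthonormal basis corresponds to the uniform measure on its $d$ vectors. Our assumptions involve only the average $\mu=n^{-1}\sum_i\nu_i$, through the operator
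\[
\cM(A)=d^2\int\langle\phi,A\phi\rangle\,\phi\phi^*\,\mu(\mathrm d\phi),\qquad A\in\hh_d .
\]
It is self-adjoint and positive semi-definite on $\hh_d$. Since only $\mu$ matters, a family of bases can either be sampled at random or be run through in turn.

\begin{condition}\label{design}
\begin{itemize}
\item[]
\item[a)] \textbf{2-design.} For all $A\in\hh_d$ we have $\cM(A)=\frac d{d+1}\big(A+\tr(A)I\big)$, as for the Haar measure.
\item[b)] \textbf{Well-conditioned design.} There are constants $0<a\le1\le\kappa$ such that
\[
\langle uu^*,\cM(uu^*)\rangle\le\kappa\quad\text{and}\quad\langle A,\cM(A)\rangle\ge a\|A\|_F^2
\]
for all unit vectors $u$ and all $A\in\hh_d$ with $\tr A=0$.
\end{itemize}
\end{condition}

Part a) implies Part b) with $\kappa=2$ and $a=2/3$. Examples are collected in the appendix.

\subsection{The estimator}

Put $\hat M=(d/n)\sum_i\phi_i\phi_i^*$, so that $\ee_\theta\hat M=\cM(\theta)$. For fixed $v$, the statistic $\langle v,\cM(v)\rangle-2\langle v,\hat M\rangle$ is an unbiased estimate of the loss $\langle v-\theta,\cM(v-\theta)\rangle$, up to a term not depending on $v$. We minimise it over states:
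\begin{equation}\label{est}
\hat\theta=\operatorname*{argmin}_{v\in\Theta}\big\{\langle v,\cM(v)\rangle-2\langle v,\hat M\rangle\big\}.
\end{equation}
Under Condition \ref{design}b) this is a strictly convex program, and it has no tuning parameter. It is the positive, or measurement weighted, least squares estimator of \cite{AKG19,Z26}.

Under Condition \ref{design}a) the criterion equals $\frac d{d+1}\|v-\hat L\|_F^2$ on $\Theta$, up to an additive constant, where
\[
\hat L=\frac{d+1}n\sum_{i=1}^n\phi_i\phi_i^*-I
\]
is the linear inversion estimator. Then $\hat\theta$ is the projected least squares estimator of \cite{GKKT20}. It has the closed form $\hat\theta=(\hat L-tI)_+$, where $t$ is chosen to make the trace equal to one.

\section{Main results}

\subsection{Optimal recovery from 2-designs}

\begin{theorem}\label{twodesign}
Consider the model \eqref{model} under Condition \ref{design}a). There is a universal constant $C$ such that the following hold for all $d$ and $n$.

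a) For every $\theta\in\Theta$,
\[
\ee_\theta\|\hat\theta-\theta\|_{op}\le2\,\ee_\theta\|\hat L-\theta\|_{op}\le C\Big(\sqrt{\frac dn}+\frac dn\Big).
\]

b) If $\theta$ has rank at most $k$ and $x>0$, then with probability at least $1-e^{-x}$,
\[
\|\hat\theta-\theta\|_F\le C\sqrt{\frac{d(k+x)}n}\qquad\text{and}\qquad\|\hat\theta-\theta\|_{S_1}\le C\sqrt{\frac{dk(k+x)}n}.
\]
\end{theorem}

Thus the nuclear norm error is at most $\epsilon$, with probability at least $1-\delta$, once
\begin{equation}\label{upper}
n\ge C^2\,\frac{dk\,(k+\log(1/\delta))}{\epsilon^2}.
\end{equation}
The corresponding requirement in \cite{GKKT20} is $n\gtrsim dk^2\log(d/\delta)/\epsilon^2$. The bound \eqref{upper} matches \eqref{lower} for every rank, and continues to do so for failure probabilities as small as $e^{-k}$. In the Frobenius bound the term $dx/n$ cannot be improved for general 2-designs.

\begin{proposition}\label{conflower}
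Let $d+1$ mutually unbiased bases be sampled uniformly at random, or be used equally often, and let $0<x\le n/(d+1)$. For every estimator $\tilde\theta$ there is a state $\theta$ of rank two such that
\[
\pp_\theta\Big(\|\tilde\theta-\theta\|_F^2\ge\frac{(d+1)x}{8n}\Big)\ge\frac{e^{-x}}4 .
\]
\end{proposition}

\subsection{General designs and states of arbitrary rank}

Part b) of Theorem \ref{twodesign} is a special case of an oracle inequality that holds for all states. Define
\[
r_n(k,x)=\frac{\sqrt\kappa}a\sqrt{\frac{d(k+x)}n}.
\]

\begin{theorem}\label{oracle}
Assume Condition \ref{design}b). There is a universal constant $C_1\geq 2$ such that for all $\theta\in\Theta$, $k\in\mathbb N$ and $x>0$, with probability at least $1-e^{-x}$,
\begin{equation}\label{oracleineq}
\|\hat\theta-\theta\|_{S_1}\le\max\Big\{4\min\big(\tau_k(\theta),\tau_k(\hat\theta)\big),\ C_1\sqrt k\,r_n(k,x)\Big\}.
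\end{equation}
If $\theta$ has rank at most $k$, then on the same event $\|\hat\theta-\theta\|_F\le C_1r_n(k,x)$.
\end{theorem}

The passage from a noise bound to an oracle inequality by positivity is known \cite{GKKT20,Z26}. What is new is that the noise can be controlled at the optimal order using $\cM$ alone. The argument of \cite{Z26} uses a uniform bound on $\int(d|\langle u,\phi\rangle|^2)^4\,\mathrm d\mu$, and for MUBs and SICs the supremum of this integral is at least of order $d^2$.

\subsection{A matrix Bernstein inequality without logarithm}

All our upper bounds rest on the following inequality.

\begin{theorem}\label{matrix}
Let $W_1,\dots,W_n$ be independent positive semi-definite random matrices with $\|W_i\|_{op}\le b$ almost surely, and let $(W_j')$ be an independent copy of this sequence. Define
\[
\sigma^2=\Big\|\sum_{i}\ee W_i^2\Big\|_{op},\qquad f^2=\sum_{i,j}\ee\langle W_i,W_j'\rangle^2=\Big\|\sum_i\ee\, W_i\otimes W_i\Big\|_F^2 .
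\]
Then
\[
\ee\Big\|\sum_{i=1}^n(W_i-\ee W_i)\Big\|_{op}\le256\,\big(\sigma+\sqrt f+b\big).
\]
\end{theorem}

The matrix Bernstein inequality \cite{T12} gives $\sigma\sqrt{\log d}+b\log d$ here, up to a constant. For i.i.d.\ unit vectors $\phi,\phi',\phi_1,\phi_2,\dots$, Theorem \ref{matrix} reads
\begin{equation}\label{rankone}
\ee\Big\|\sum_{i=1}^n(\phi_i\phi_i^*-\ee\phi\phi^*)\Big\|_{op}\lesssim1+\sqrt{n\|\ee\phi\phi^*\|_{op}}+\sqrt n\,\big(\ee|\langle\phi,\phi'\rangle|^4\big)^{1/4}.
\end{equation}
The last expectation is the second frame potential of the law of $\phi$. That term cannot be dropped: if $\phi$ is uniform on an orthonormal basis and $n=d$, the left side grows like $\log d/\log\log d$.

\subsection{Confidence sets and a stopping rule}

The tail $\tau_k(\hat\theta)=1-\sum_{j\le k}\lambda_j(\hat\theta)$ in \eqref{oracleineq} is observable, so the error can be certified from the data. Carpentier, Eisert, Gross and Nickl \cite{CEGN15} used the unit trace in this way to build nuclear norm confidence sets for trace regression, and turned confidence sets into stopping rules by doubling the sample size. We use both ideas. Confidence regions for 2-designs whose radius contains $\sqrt{\log d}$ were given in \cite{GKKT20}.

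Fix $\epsilon,\delta\in(0,1)$ and write
\[
s_n(k)=C_1\sqrt k\,r_n\big(k,\,k+\log(1/\delta)\big),\qquad\hat s=\min_{1\le k\le d}\max\{4\tau_k(\hat\theta),s_n(k)\}.
\]
For the sequential procedure, suppose that Condition \ref{design}b) holds with the same constants whenever $n$ is a multiple of a fixed integer $q\le2d$. One can take $q=1$ for a repeated measurement and $q=d+1$ for a cycle through MUBs. For $m=0,1,\dots$ let $n_m$ be the least multiple of $q$ with $s_{n_m}(2^m)\le\epsilon/4$, and let $\hat\theta_m$ be computed from the first $n_m$ outcomes. Stop at the first index $\hat m$ for which $\tau_{2^{\hat m}}(\hat\theta_{\hat m})\le\epsilon/4$. This happens at the latest when $2^m\ge d$.

\begin{theorem}\label{cert}
Under these assumptions, for every $\theta\in\Theta$, each of the following statements holds with probability at least $1-\delta$.

a) $\|\hat\theta-\theta\|_{S_1}\le\hat s\le\min_{1\le k\le d}\{12\tau_k(\theta)+2s_n(k)\}$.

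b) $\|\hat\theta_{\hat m}-\theta\|_{S_1}\le\epsilon$, and for every $k$ with $\tau_k(\theta)\le\epsilon/24$,
\[
n_{\hat m}\lesssim\frac\kappa{a^2}\,\frac{dk\,(k+\log(1/\delta))}{\epsilon^2}.
\]
\end{theorem}

So the ball of radius $\hat s$ about $\hat\theta$ is a confidence set over all of $\Theta$. For fixed $\delta$, neither ignorance of the rank nor the demand for a certificate changes the order \eqref{lower}.

\subsection{Conclusions}\label{concl}

Matching the second moments of the Haar measure is enough for optimal single-copy tomography. In prime power dimensions, MUBs therefore minimise both the number of bases needed to determine all states and, up to a constant, the number of copies needed at each rank.

Inequality \eqref{rankone} gives one answer to a question of Oliveira \cite{O10}, who asked under which further assumptions Rudelson's logarithmic bound \cite{R99} can be improved. Its form is that of Lata{\l}a's fourth moment bound for matrices with independent entries \cite{L05}, applied to the Gram matrix $(\langle\phi_i,\phi_j\rangle)$, whose entries are dependent. Another route to removing logarithms is intrinsic freeness \cite{BBvH23,BvH24,BKNPW26}. The bounds of \cite{BBvH23,BvH24} are effective when the square root $v$ of the operator norm of the entrywise covariance is smaller than $\sigma$ by a power of $\log d$. In example \eqref{heavy}, $v$ and $\sigma$ have the same order. Moreover, the comparison with a Gaussian model in \cite{BvH24} costs a term $b\log d$, which is too large when $n$ is proportional to $d$.

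Our proof belongs to the family of barrier arguments begun in \cite{BSS12} and applied to random vectors in \cite{SV13}. Moving the spectral parameter so that a resolvent becomes a martingale is familiar from the method of characteristics \cite{vSW19}, and the matrix-valued shift that appears below resembles the one in Lehner's formula \cite{Leh99}. The new ingredient is the potential. In place of the trace of the resolvent we follow the quantity $f^2$, recomputed in the inner product that the resolvent defines. Its growth is bounded by a power of itself, with no reference to the dimension.

We do not determine the optimal dependence on $\delta$ in \eqref{upper} when $\log(1/\delta)\gg k$. The numerical constants that our proofs give are large.

\section{Proofs}

Write $\Xi=\hat M-\cM(\theta)$ and $\Delta=\hat\theta-\theta$. Theorem \ref{matrix} is proved in Subsection \ref{matrixproof}, independently of the rest of this section.

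\subsection{Proof of Theorem \ref{twodesign}}

Part b) is Theorem \ref{oracle} with $\kappa=2$ and $a=2/3$. For Part a), note that $\hat L-\theta=\frac{d+1}d\,\Xi$, so the second inequality follows from Lemma \ref{noise}a) below.

For the first, put $\eta=\|\hat L-\theta\|_{op}$ and recall that $\hat\theta=(\hat L-tI)_+$. By Weyl's inequality, $\tr(\hat L-\eta I)_+\le\tr\theta=1=\tr\hat L\le\tr\hat L_+$. The function $s\mapsto\tr(\hat L-sI)_+$ is strictly decreasing where it is positive, so $0\le t\le\eta$. The eigenvalues of $\hat L-\hat\theta$ are $\min(\lambda_j(\hat L),t)$, and they lie in $[-\eta,\eta]$. Hence $\|\hat\theta-\theta\|_{op}\le2\eta$. \qed

\begin{lemma}\label{noise}
Assume Condition \ref{design}b), and for $k\in\mathbb N$ let
\[
Y_k=\sup\big\{\langle\Xi,A\rangle:A\in\hh_d,\ \|A\|_F\le1,\ \|A\|_{S_1}\le\sqrt k\big\}.
\]

a) $\ee_\theta\|\Xi\|_{op}\le512\sqrt{\kappa d/n}+256\,d/n$.

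b) There is a universal constant $C_0\ge1$ such that, if $n\ge d(k+x)$, then $Y_k\le C_0\sqrt{\kappa d(k+x)/n}$ with probability at least $1-e^{-x}$.
\end{lemma}

\begin{proof}
Let $w(\phi)=d\langle\phi,\theta\phi\rangle$. The average of the laws of the $\phi_i$ is $w\,\mathrm d\mu$. By convexity, $\langle v,\cM(v)\rangle\le\kappa$ for all $v\in\Theta$. In particular $\int w^2\,\mathrm d\mu\le\kappa$. The Cauchy--Schwarz inequality for the form $\langle\cdot,\cM(\cdot)\rangle$ then gives, for every $B\succeq0$,
\begin{equation}\label{first}
\sum_i\ee_\theta\langle\phi_i,B\phi_i\rangle=\frac nd\,\langle\theta,\cM(B)\rangle\le\frac{\kappa n}d\,\tr B .
\end{equation}

a) We apply Theorem \ref{matrix} to $W_i=\phi_i\phi_i^*$, with $b=1$. Since $W_i^2=W_i$, taking $B=uu^*$ in \eqref{first} shows that $\sigma^2\le\kappa n/d$. Using $2w(\phi)w(\phi')\le w(\phi)^2+w(\phi')^2$ and symmetry,
\begin{align*}
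f^2&=n^2\iint w(\phi)w(\phi')\,|\langle\phi,\phi'\rangle|^4\,\mu(\mathrm d\phi)\mu(\mathrm d\phi')\\
&\le n^2\int w^2\,\mathrm d\mu\cdot\sup_{\|u\|=1}\int|\langle u,\phi'\rangle|^4\,\mu(\mathrm d\phi')\le\frac{\kappa^2n^2}{d^2}.
\end{align*}
The claim follows because $\Xi=(d/n)\sum_i(W_i-\ee W_i)$.

b) We use Talagrand's inequality in the form of Klein and Rio \cite[Theorem 1.1]{KlR05}. Let $Z$ be the supremum of a countable family of sums $\sum_ig_i(\phi_i)$, where the $\phi_i$ are independent and each $g_i(\phi_i)$ is centred and bounded by one in absolute value. Let $\Sigma^2$ bound the variances of these sums. Then for $t>0$,
\[
\pp(Z\ge\ee Z+t)\le\exp\Big(-\frac{t^2}{2(\Sigma^2+2\ee Z)+3t}\Big).
\]
Consequently $Z\le2\ee Z+\Sigma\sqrt{2x}+4x$ with probability at least $1-e^{-x}$.

Now $(n/d)Y_k$ is the supremum of $\sum_i(\langle\phi_i,A\phi_i\rangle-\ee_\theta\langle\phi_i,A\phi_i\rangle)$ over a countable dense set of admissible $A$. The summands are bounded by two. Since $\langle\phi,A\phi\rangle^2\le\langle\phi,A^2\phi\rangle$ and $\tr A^2\le1$, the variances are at most $\kappa n/d$ by \eqref{first}. Also $Y_k\le\sqrt k\,\|\Xi\|_{op}$. Rescaling by two, we find that with probability at least $1-e^{-x}$,
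\[
Y_k\le2\sqrt k\,\ee_\theta\|\Xi\|_{op}+\sqrt{\frac{2\kappa dx}n}+\frac{8dx}n .
\]
Insert a), and use $d/n\le1$, $dx/n\le1$ and $\kappa\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{oracle}}

Take $C_1=16C_0$. If $n<d(k+x)$, then $r_n(k,x)>1$ and both claims hold trivially, since $\|\Delta\|_F\le\|\Delta\|_{S_1}\le2$. Otherwise we work on the event of Lemma \ref{noise}b).

The first order condition for \eqref{est}, tested at $\theta$, is $\langle\cM(\hat\theta)-\hat M,\theta-\hat\theta\rangle\ge0$. As $\tr\Delta=0$, it gives
\begin{equation}\label{basic}
a\|\Delta\|_F^2\le\langle\Delta,\cM(\Delta)\rangle\le\langle\Xi,\Delta\rangle .
\end{equation}
Let $\tau=\min(\tau_k(\theta),\tau_k(\hat\theta))$. If $\|\Delta\|_{S_1}\le4\tau$, then \eqref{oracleineq} holds. If $\|\Delta\|_{S_1}>4\tau$, Lemma \ref{cone} below gives $\|\Delta\|_{S_1}\le4\sqrt k\,\|\Delta\|_F$. The matrix $\Delta/(4\|\Delta\|_F)$ is then admissible in the definition of $Y_k$, and \eqref{basic} yields
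\[
\|\Delta\|_F\le\frac{4Y_k}a\le4C_0\,r_n(k,x),\qquad\|\Delta\|_{S_1}\le16C_0\sqrt k\,r_n(k,x).
\]
If $\theta$ has rank at most $k$, then $\tau=0$ and this second case applies unless $\Delta=0$. \qed

\medskip
The following standard lemma is proved in the appendix.

\begin{lemma}\label{cone}
For all $v,v'\in\Theta$ and $k\in\mathbb N$,
\[
\|v-v'\|_{S_1}\le2\sqrt k\,\|v-v'\|_F+2\tau_k(v),\qquad\tau_k(v')\le\tau_k(v)+\tfrac12\|v-v'\|_{S_1}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{matrix}}\label{matrixproof}

We may assume $b>0$. In Steps I--IV the $W_i$ are i.i.d.\ copies of a matrix $W$, so that $\sigma^2=n\|\ee W^2\|_{op}$ and $f^2=n^2\ee\langle W,W'\rangle^2$. Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, independent of the $W_i$, and put
\[
S=\sum_{i=1}^n\varepsilon_iW_i,\qquad V=\sum_{i=1}^nW_i^2 .
\]
The first three steps prove the following tail bound. Step IV integrates it, and Step V removes the assumption of identical distributions.

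\begin{proposition}\label{tail}
For every $u\ge4\max(b,\sqrt f)$,
\[
\pp\big(\lambda_1(S)>2u+2\|V\|_{op}/u\big)\le234\,f^2/u^4 .
\]
\end{proposition}

Replacing $W$ by $W/u$, we may assume in its proof that $u=1$, $b\le1/4$ and $\sqrt f\le1/4$.

\medskip\noindent\textbf{STEP I: the potential.}
For a positive definite matrix $R$ let $W_R=R^{1/2}WR^{1/2}$, and define
\[
F(R)=n^2\,\ee\big(\tr(WRW'R)\big)^2=n^2\,\ee\langle W_R,W_R'\rangle^2 .
\]
Thus $F(I)=f^2$. We use three further objects, namely the $d^2\times d^2$ matrix $T_R=n\,\ee\,W_R\otimes W_R$ and the operators on $\hh_d$ given by
\[
K_R(H)=n\,\ee\langle W_R,H\rangle W_R,\qquad\Gamma_R(H)=n\,\ee\,W_RHW_R .
\]
All three are self-adjoint and positive semi-definite. For $\Gamma_R$ this follows from $\langle H,\Gamma_R(H)\rangle=n\ee\|W_R^{1/2}HW_R^{1/2}\|_F^2$. Moreover,
\begin{equation}\label{three}
\tr T_R^2=\tr K_R^2=\tr\Gamma_R^2=F(R).
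\end{equation}
The first two traces are computed by expanding with two independent copies of $W$. For the third, use also that the operator $H\mapsto NHN^*$ on $\hh_d$ has trace $|\tr N|^2$, with $N=W_RW_R'$. In particular $T_R$ and $\Gamma_R$ have operator norm at most $F(R)^{1/2}$.

\begin{lemma}\label{drift}
Fix $R\succ0$, and let $\varepsilon$ be a uniform sign independent of $W$. Put $R'=R+\varepsilon RWR$ if $\|W_R\|_{op}\le1/2$, and $R'=R$ otherwise. Then
\[
\ee F(R')\le F(R)+\frac{25}{4n}\,F(R)^{3/2}.
\]
\end{lemma}

\begin{proof}
Drop the subscript $R$ from $T,K,\Gamma$, and write $F=F(R)$ and $A=W_R$. Let $X,Y$ be further independent copies of $W_R$. Suppose $\|A\|_{op}\le1/2$. Then $R'=R^{1/2}GR^{1/2}$ with $G=I+\varepsilon A$, and
\[
F(R')=n^2\,\ee_{X,Y}\big(\tr(XGYG)\big)^2=\tr\big(T(G\otimes G)T(G\otimes G)\big).
\]
Write $G\otimes G=I+B+\varepsilon E$, where $B=A\otimes A$ and $E=A\otimes I+I\otimes A$. Averaging over $\varepsilon$ gives
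\[
\ee_\varepsilon F(R')=F+2\tr(T^2B)+\tr(TBTB)+\tr(TETE).
\]
Since $0\preceq B\preceq I/4$ and $TBT\succeq0$, we have $\tr(TBTB)\le\frac14\tr(T^2B)$. Next, $\tr(TETE)=\|T^{1/2}ET^{1/2}\|_F^2$, and the two summands of $E$ play symmetric roles. Therefore
\[
\tr(TETE)\le4\,\|T^{1/2}(A\otimes I)T^{1/2}\|_F^2=4n^2\,\ee_{X,Y}\big[\tr(XAYA)\tr(XY)\big].
\]
We conclude that
\[
\ee_\varepsilon F(R')-F\le\tfrac94\tr\big(T^2(A\otimes A)\big)+4n^2\,\ee_{X,Y}\big[\langle X,AYA\rangle\langle X,Y\rangle\big].
\]
The right side is non-negative for every $A\succeq0$, so the inequality also holds when $\|A\|_{op}>1/2$, where the left side is zero.

Now average over $A$. By \eqref{three},
\[
n\,\ee\tr\big(T^2(A\otimes A)\big)=\tr T^3\le F^{3/2},
\]
and
\[
n^3\,\ee\big[\langle X,AYA\rangle\langle X,Y\rangle\big]=n\,\ee\langle\Gamma(Y),K(Y)\rangle=\tr(\Gamma K^2)\le F^{3/2}.
\]
Adding the two contributions proves the lemma.
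\end{proof}

\medskip\noindent\textbf{STEP II: a positive definite martingale.}
Let $R_0=I$. Given $R_{i-1}$, put $A_i=R_{i-1}^{1/2}W_iR_{i-1}^{1/2}$ and
\[
\chi_i=1\big\{F(R_{i-1})\le\tfrac1{100},\ \|A_i\|_{op}\le\tfrac12\big\},\qquad R_i=R_{i-1}+\chi_i\varepsilon_iR_{i-1}W_iR_{i-1}.
\]
Then $\frac12R_{i-1}\preceq R_i\preceq\frac32R_{i-1}$, so the $R_i$ are positive definite and bounded. They form a martingale, because $\varepsilon_i$ is independent of $W_i$ and of the past. We show that $\chi_1=\dots=\chi_n=1$ with high probability.

If $F(R_{i-1})\le1/100$, Lemma \ref{drift} bounds the conditional expectation of $F(R_i)$ by $(1+\frac5{8n})F(R_{i-1})$. Otherwise $F(R_i)=F(R_{i-1})$. Hence
\begin{equation}\label{EF}
\ee F(R_i)\le e^{5/8}f^2\le2f^2,\qquad0\le i\le n .
\end{equation}
Once $F(R_i)$ exceeds $1/100$ the process stays constant, so Markov's inequality gives
\begin{equation}\label{bad1}
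\pp\Big(\max_{i\le n}F(R_i)>\tfrac1{100}\Big)=\pp\Big(F(R_n)>\tfrac1{100}\Big)\le200f^2 .
\end{equation}

Let $D_i=R_i-I$, and consider the non-negative quadratic form
\[
h(D)=\langle D,\Gamma_I(D)\rangle=n\,\ee\|W^{1/2}DW^{1/2}\|_F^2,\qquad D\in\hh_d .
\]
For positive semi-definite $X$ and $A$, the matrix $X^{1/2}AX^{1/2}$ is positive semi-definite, so $\tr(XAXA)\le\langle X,A\rangle^2$. For fixed $R$ it follows that
\[
\ee\,h(RW'R)=n\,\ee\tr(W_RW_R'W_RW_R')\le F(R)/n .
\]
Martingale increments are orthogonal with respect to $h$. Together with \eqref{EF} this yields
\begin{equation}\label{Eh}
\ee\,h(D_i)=\sum_{j\le i}\ee\big[\chi_j\,h(R_{j-1}W_jR_{j-1})\big]\le\frac1n\sum_{j\le i}\ee F(R_{j-1})\le2f^2 .
\end{equation}
Since $W_i$ is independent of $D_{i-1}$, we deduce that
\begin{equation}\label{sumsq}
\sum_{i=1}^n\ee\|W_i^{1/2}D_{i-1}W_i^{1/2}\|_F^2=\frac1n\sum_{i=1}^n\ee\,h(D_{i-1})\le2f^2 .
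\end{equation}
Finally,
\[
\|A_i\|_{op}=\|W_i^{1/2}R_{i-1}W_i^{1/2}\|_{op}\le\tfrac14+\|W_i^{1/2}D_{i-1}W_i^{1/2}\|_F .
\]
A union bound, Markov's inequality and \eqref{sumsq} now give
\begin{equation}\label{bad2}
\pp\Big(\max_{i\le n}\|A_i\|_{op}>\tfrac12\Big)\le32f^2 .
\end{equation}

\medskip\noindent\textbf{STEP III: the barrier.}
For $|y|\le1/2$ we have $(1+y)^{-1}\le1-y+2y^2$. Thus, if $\chi_i=1$,
\[
R_i^{-1}=R_{i-1}^{-1/2}(I+\varepsilon_iA_i)^{-1}R_{i-1}^{-1/2}\preceq R_{i-1}^{-1}-\varepsilon_iW_i+2W_iR_{i-1}W_i .
\]
Outside the events in \eqref{bad1} and \eqref{bad2}, all $\chi_i$ equal one. Summing over $i$ and using $R_n^{-1}\succ0$, we then obtain
\begin{equation}\label{barrier}
S\preceq I+2V+2Q,\qquad\text{where }\ Q=\sum_{i=1}^nW_iD_{i-1}W_i .
\end{equation}

We bound $Q$ on the whole probability space, through the decomposition
\[
Q=\sum_{i=1}^n\Big(W_iD_{i-1}W_i-\frac1n\Gamma_I(D_{i-1})\Big)+\frac1n\sum_{i=1}^n\Gamma_I(D_{i-1})=Q_1+Q_2 .
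\]
The terms of $Q_1$ are martingale differences in $\hh_d$. Since $\|WDW\|_F\le b\|W^{1/2}DW^{1/2}\|_F$, the bound \eqref{sumsq} gives $\ee\|Q_1\|_F^2\le2b^2f^2$. The operator $\Gamma_I$ is positive semi-definite with norm at most $f$, so $\|\Gamma_I(D)\|_F^2\le f\,h(D)$. By convexity and \eqref{Eh}, $\ee\|Q_2\|_F^2\le2f^3$. Hence
\[
\ee\|Q\|_F^2\le2f^2(b+\sqrt f)^2\le f^2/2,\qquad\text{and so}\qquad\pp(\|Q\|_F>\tfrac12)\le2f^2 .
\]
Combining this with \eqref{bad1}, \eqref{bad2} and \eqref{barrier}, we have $\lambda_1(S)\le2+2\|V\|_{op}$ outside an event of probability at most $234f^2$. This proves Proposition \ref{tail}.

\medskip\noindent\textbf{STEP IV: the expected norm.}
We return to the original scaling and fix $u\ge4\max(b,\sqrt f)$. The pairs $(S,V)$ and $(-S,V)$ have the same law. For $t\ge u$, Proposition \ref{tail} at level $t$ therefore gives
\[
\pp\big(\|S\|_{op}-2\|V\|_{op}/u>2t\big)\le468f^2/t^4 .
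\]
Integrating over $t\ge u$ and using $f^2\le u^4/256$,
\begin{equation}\label{selfbound}
\ee\|S\|_{op}\le2u+\frac{312f^2}{u^3}+\frac2u\,\ee\|V\|_{op}\le4u+\frac2u\,\ee\|V\|_{op}.
\end{equation}

It remains to bound $V$. We use the symmetrisation inequality
\begin{equation}\label{symm}
\ee\Big\|\sum_i(W_i-\ee W_i)\Big\|_{op}\le2\,\ee\Big\|\sum_i\varepsilon_iW_i\Big\|_{op},
\end{equation}
which holds for all independent summands. Let $m=n\|\ee W\|_{op}$. Since $V\preceq b\sum_iW_i$, we have $\ee\|V\|_{op}\le b(m+2\ee\|S\|_{op})$. Insert this in \eqref{selfbound} with $u=8b+4\sqrt f+\sqrt{bm}$. The coefficient of $\ee\|S\|_{op}$ on the right is $4b/u\le1/2$, so
\begin{equation}\label{chernoff}
\ee\|S\|_{op}\le8u+4bm/u\le64b+32\sqrt f+12\sqrt{bm}.
\end{equation}

Now apply \eqref{symm} and \eqref{chernoff} to the matrices $W_i^2$. For these, $b$ becomes $b^2$ and $m$ becomes $\sigma^2$. The parameter $f$ becomes at most $b^2f$, because $0\le\langle W^2,W'^2\rangle\le b^2\langle W,W'\rangle$. With $s=\sigma+\sqrt f+b$ we obtain
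\[
\ee\|V\|_{op}\le\sigma^2+2\big(64b^2+32b\sqrt f+12b\sigma\big)\le128s^2 .
\]
Taking $u=8s$ in \eqref{selfbound} gives
\begin{equation}\label{iid}
\ee\|S\|_{op}\le64s .
\end{equation}

\medskip\noindent\textbf{STEP V: summands with different laws.}
Let the $W_i$ now be as in the theorem. Take $J_1,\dots,J_n$ independent and uniform on $\{1,\dots,n\}$. Given these indices, let $\bar W_1,\dots,\bar W_n$ be independent, with $\bar W_l$ distributed as $W_{J_l}$. The $\bar W_l$ are i.i.d., and they have the same parameters $\sigma$, $f$ and $b$ as the $W_i$.

Given the indices, the matrices $\varepsilon_l\bar W_l$ are independent and centred. By Jensen's inequality, deleting each term whose index has occurred earlier does not increase the expected norm of the sum. Each $i$ belongs to $\mathcal J=\{J_1,\dots,J_n\}$ with probability $1-(1-1/n)^n\ge1/2$. A second use of Jensen's inequality, now over $\mathcal J$, gives
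\[
\ee\Big\|\sum_l\varepsilon_l\bar W_l\Big\|_{op}\ge\ee\Big\|\sum_{i\in\mathcal J}\varepsilon_iW_i\Big\|_{op}\ge\frac12\,\ee\Big\|\sum_{i=1}^n\varepsilon_iW_i\Big\|_{op}.
\]
The left side is at most $64s$ by \eqref{iid}, and \eqref{symm} completes the proof. \qed

\subsection{Proof of Theorem \ref{cert}}

Let $\mathcal E(n,k)$ be the event \eqref{oracleineq} at sample size $n$ with $x=k+\log(1/\delta)$. Its complement has probability at most $\delta e^{-k}$. On $\mathcal E(n,k)$, using Lemma \ref{cone} for the second inequality,
\begin{equation}\label{two}
\|\Delta\|_{S_1}\le\max\{4\tau_k(\hat\theta),s_n(k)\},\qquad\tau_k(\hat\theta)\le\tau_k(\theta)+\tfrac12\|\Delta\|_{S_1}\le3\tau_k(\theta)+\tfrac12s_n(k).
\end{equation}

a) Since $\sum_{k\ge1}e^{-k}<1$, the events $\mathcal E(n,k)$ hold simultaneously with probability at least $1-\delta$. Both inequalities then follow from \eqref{two}.

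b) The events $\mathcal E(n_m,2^m)$, $m\ge0$, also hold simultaneously with probability at least $1-\delta$. On their intersection, the first bound in \eqref{two} gives $\|\hat\theta_{\hat m}-\theta\|_{S_1}\le\epsilon$. Suppose $\tau_k(\theta)\le\epsilon/24$, and choose $m$ with $k\le2^m<2k$. The second bound in \eqref{two} gives $\tau_{2^m}(\hat\theta_m)\le\epsilon/8+\epsilon/8$, so $\hat m\le m$. Therefore
\[
n_{\hat m}\le n_m\le q+\frac{16C_1^2\kappa}{a^2\epsilon^2}\,d\,2^m\big(2^{m+1}+\log(1/\delta)\big),
\]
which has the stated order because $q\le2d$. \qed

\subsection{Proof of Proposition \ref{conflower}}

Let $e_1,e_2$ belong to the first basis, and put $t=\frac14\sqrt{(d+1)x/n}\le\frac14$. Consider the states
\[
\theta_\pm=(\tfrac12\pm t)\,e_1e_1^*+(\tfrac12\mp t)\,e_2e_2^* .
\]
In each of the other $d$ bases, both states give uniformly distributed outcomes. In the first basis, the Kullback--Leibler divergence per copy is $2t\log\frac{1+2t}{1-2t}\le16t^2$. The divergence for the whole sample is thus at most $16nt^2/(d+1)=x$. By the Bretagnolle--Huber inequality, the two error probabilities of any test between $\theta_+$ and $\theta_-$ sum to at least $e^{-x}/2$. The open Frobenius balls of radius $\sqrt2\,t$ about the two states are disjoint, and $2t^2=(d+1)x/(8n)$. The claim follows. \qed

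\section{Appendix}

\subsection{Examples of designs}

Two orthonormal bases are \emph{unbiased} if $|\langle u,v\rangle|^2=1/d$ for all $u$ in the first and $v$ in the second. When $d$ is a prime power there are $d+1$ mutually unbiased bases \cite{WF89}, and the uniform measure on their vectors is a 2-design \cite{KR05}. A SIC consists of $d^2$ unit vectors with $|\langle u,v\rangle|^2=1/(d+1)$ for $u\ne v$, and the uniform measure on it is also a 2-design \cite{RBSC04}. Weighted 2-designs made of finitely many bases exist in every dimension \cite{RS07}. Condition \ref{design}a) allows such weights.

Suppose next that $\cc^d=\cc^{d_1}\otimes\dots\otimes\cc^{d_\ell}$ with $d_j\ge2$, and that each factor is measured with its own, independently drawn, 2-design. Then $\cM=\cM_1\otimes\dots\otimes\cM_\ell$, and every eigenvalue of $\cM_j$ is at least $d_j/(d_j+1)\ge2/3$. Writing $\tr_J$ for the partial trace over the factors in $J$,
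\[
\langle uu^*,\cM(uu^*)\rangle=\prod_j\frac{d_j}{d_j+1}\sum_{J\subset\{1,\dots,\ell\}}\|\tr_J(uu^*)\|_F^2\le2^\ell .
\]
So Condition \ref{design}b) holds with $\kappa=2^\ell$ and $a=(2/3)^\ell$. For a bounded number of parties, local 2-designs are therefore sample-optimal as well.

\subsection{Proof of Lemma \ref{cone}}

The matrix $v-v'$ is traceless, so $\|v-v'\|_{S_1}=2\sum_j\max(\lambda_j(v-v'),0)$. The terms with $j\le k$ sum to at most $\sqrt k\,\|v-v'\|_F$. Since $v-v'\preceq v$, we have $\lambda_j(v-v')\le\lambda_j(v)$, so the remaining terms sum to at most $\tau_k(v)$. This proves the first inequality.

For the second, let $P$ project onto $\min(k,d)$ leading eigenvectors of $v$. By Ky Fan's maximum principle,
\[
\tau_k(v')\le\tr\big((I-P)v'\big)=\tau_k(v)+\tr\big((I-P)(v'-v)\big)\le\tau_k(v)+\tr(v'-v)_+ ,
\]
and $\tr(v'-v)_+=\frac12\|v-v'\|_{S_1}$. \qed

\end{document}
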